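\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rhp}[theorem]{Riemann-Hilbert Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\qas}{q_{\mathrm{as}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Uniform asymptotics for the defocusing NLS Riemann problem]{Uniform long-time asymptotics for the Riemann problem of the defocusing nonlinear Schr\"odinger hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

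\begin{abstract}
A step between two plane waves of the defocusing nonlinear Schr\"odinger equation evolves in one of six ways, each with five sectors in the $(x,t)$-plane. Wang and Yan found the long-time asymptotics inside the open sectors. We prove, in all six cases, an explicit asymptotic formula that holds on the whole line, across all sector boundaries, with the uniform error $O(t^{-1/3}(\log t)^{4/3})$. The formula is the Whitham leading term, replaced by a train of dark solitons just behind the soliton edge of a dispersive shock wave. The error has exactly this order whenever a rarefaction wave is present. The main estimate comes from an energy inequality for the Riemann-Hilbert problem and uses no local parametrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The defocusing nonlinear Schr\"odinger (NLS) equation describes light in fibres with normal dispersion and condensates of repelling atoms. Written for the density $|q|^2$ and the velocity $\partial_x\arg q$, it is the system of isentropic gas dynamics with a dispersive correction. Its Riemann problem is
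\begin{equation}\label{NLS}
\ii q_t+\tfrac12q_{xx}-|q|^2q=0,\qquad
q(x,0)=\begin{cases}A_le^{-2\ii\mu_lx},&x<0,\\ A_re^{-2\ii\mu_rx},&x>0,\end{cases}
\end{equation}
where $A_l,A_r>0$ and $\mu_l,\mu_r\in\R$. The jump is resolved into rarefaction waves and dispersive shock waves (DSWs).

Problems of this kind were first treated by Gurevich and Pitaevskii \cite{GP}. El, Geogjaev, Gurevich and Krylov \cite{El} found by Whitham theory that \eqref{NLS} has six types of solution. Jenkins \cite{Jenkins} justified one type by the Deift-Zhou method \cite{DZ}, and Wang and Yan \cite{WY} treated all six. Their theorems give a leading term and an error bound when $\xi=x/t$ lies in one of five open sectors. They give no uniform bound as $\xi$ approaches the four boundaries. There a stationary point meets a branch point, or a band or a gap closes, and the local parametrices degenerate.

Several boundary layers have been analysed for related problems. For $A_r=0$, where there is no DSW, Fromm, Lenells and Quirchmayr \cite{FLQ} treated the open sectors. Fan, Wang and Zhang \cite{FWZ} then obtained Painlev\'e XXXIV and collisionless shock formulas in three windows at the edges of the rarefaction wave; see \cite{FWZ2} for the mKdV equation. These windows do not cover the whole transition \cite[Remark 1.3]{FWZ}. Trains of solitons at the front of a DSW were discovered by Khruslov \cite{Kh} for the KdV equation. Bertola and Minakov \cite{BM} described them by Laguerre polynomials for the focusing mKdV equation and matched them with the elliptic wave; see also \cite{KM}. We know of no earlier asymptotic formula for \eqref{NLS} that is uniform in $x$.

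Here we prove such a formula in all six cases, and in four of them we show that its error bound is attained. Instead of solving a different local problem in each layer, we use the fact that the jump matrix has nonnegative real part. We multiply the outer model by a scalar function that vanishes to order about $\log t$ at every critical point, and estimate the cost of doing so by an energy inequality. Only the soliton edges need a separate argument.

Several ingredients are borrowed. The energy identity is the one behind the vanishing lemma \cite{Zhou}, and its use with trial functions is modelled on duality arguments for orthogonal polynomials \cite{PY}. Piorkowski \cite{Pi} proposed replacing local parametrices by a priori bounds. The factorization in Lemma \ref{apriori} is an elementary quantitative form of one used for Toeplitz kernels \cite{MP}. Theorem \ref{T3} is the counterpart for \eqref{NLS} of the results of \cite{Kh,BM}. Its proof uses a gas of dark solitons, an object studied in \cite{BWYZ}.

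\subsection{The complete classification in terms of one parameter}\label{class}
Put $\lambda_j^\pm=\mu_j\pm A_j$ and $I_j=(\lambda_j^-,\lambda_j^+)$ for $j\in\{l,r\}$. As in \cite{WY}, the four points of $\Lambda=\{\lambda_l^\pm,\lambda_r^\pm\}$ are distinct. This leaves the cases
\[
\begin{aligned}
&\text{A: }\lambda_r^+>\lambda_r^->\lambda_l^+>\lambda_l^-,&
&\text{B: }\lambda_l^+>\lambda_l^->\lambda_r^+>\lambda_r^-,&
&\text{C: }\lambda_r^+>\lambda_l^+>\lambda_r^->\lambda_l^-,\\
&\text{D: }\lambda_l^+>\lambda_r^+>\lambda_l^->\lambda_r^-,&
&\text{E: }\lambda_r^+>\lambda_l^+>\lambda_l^->\lambda_r^-,&
&\text{F: }\lambda_l^+>\lambda_r^+>\lambda_r^->\lambda_l^-.
\end{aligned}
\]
All thirty sectors can be described at once. For $w\in\R$ let
\[
J=\overline{(I_l\cap(-\infty,w))\cup(I_r\cap(w,\infty))}.
\]
This set has $m\in\{0,1,2\}$ components $J_j=[e_j^-,e_j^+]$, the \emph{bands}, numbered from the left. The components of $\R\setminus(J\cup\{w\})$ are the \emph{gaps}. A gap is called \emph{left} or \emph{right} according to its position relative to $w$. Let $R(z)=\prod_j((z-e_j^-)(z-e_j^+))^{1/2}\sim z^m$, with cuts on $J$. Define
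\begin{equation}\label{g}
g'(z)=\frac{2(z-w)\prod_{j=1}^m(z-\eta_j)}{R(z)}\quad\text{if }w\notin J^\circ,\qquad
g(z)=(z-w)R(z)\quad\text{if }w\in J^\circ,
\end{equation}
where $J^\circ$ is the interior of $J$. The points $\eta_j\in J_j^\circ$ are fixed by $\int_{J_j}g'_+=0$. We normalize $g(\max J)=0$, or $g(0)=0$ if $m=0$. The expansion
\[
g(z)=z^2+\xi z+g_\infty+O(z^{-1})
\]
defines $\xi$ and $g_\infty$ as real functions of $w$.

These are the $g$-functions of \cite[Section 3]{WY}, where $w$ is called $\eta_\pm$, $\lambda_s$, $\eta_0$ or $z_0$, depending on the sector. We use from there that $w\mapsto\xi$ is a continuous decreasing bijection of $\R$ which sends $\Lambda$ to the four sector boundaries. In a DSW this is the monotonicity of the Whitham velocities \cite{BK}. From now on $w$ is determined by $\xi=x/t$.

Let $\varepsilon=\dist(J_1,J_2)$ if $m=2$, and $\varepsilon=1$ otherwise. This number is bounded below except near the \emph{soliton edges}. These are $w\downarrow\lambda_l^+$ in Cases C and E, and $w\uparrow\lambda_r^-$ in Cases C and F.

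\subsection{Notation}
The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, do not depend on $x$ or $t$, and $t$ is always large. Subscripts $\pm$ denote boundary values from $\C^\pm$. A function on $\C^+$ is identified on $\R$ with its boundary value, and $H^2=H^2(\C^+)$. For an interval $[e^-,e^+]$ put
\[
\gamma(z)=\Big(\frac{z-e^+}{z-e^-}\Big)^{1/4},\qquad
\E=\frac12\begin{pmatrix}\gamma+\gamma^{-1}&\ii(\gamma-\gamma^{-1})\\-\ii(\gamma-\gamma^{-1})&\gamma+\gamma^{-1}\end{pmatrix},\qquad\gamma(\infty)=1 .
\]
With $\gamma_l,\gamma_r$ belonging to $\overline{I_l},\overline{I_r}$, the scattering functions of \eqref{NLS} are
\[
a=\frac12\Big(\frac{\gamma_l}{\gamma_r}+\frac{\gamma_r}{\gamma_l}\Big),\qquad
b=\frac1{2\ii}\Big(\frac{\gamma_l}{\gamma_r}-\frac{\gamma_r}{\gamma_l}\Big),\qquad r=\frac ba .
\]
As in \cite{WY}, $q$ is the solution given by the Riemann-Hilbert problem (RHP) of Appendix \ref{AppA}. The entries $\alpha,\beta,\rho$ of its jump matrix are listed there.

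\section{The main theorems}

We first write down the leading term. Let
\begin{equation}\label{delta}
\log\delta(z)=-\frac{R(z)}{\pi\ii}\bigg[\int_{-\infty}^w\Re\Big(\frac{\log a_+(s)}{R_+(s)}\Big)\frac{\dif s}{s-z}
+\sum_{j=1}^m\frac{\ii\omega_j}{2}\int_{J_j}\frac{\dif s}{R_+(s)(s-z)}\bigg],
\end{equation}
where the real numbers $\omega_j$ are fixed by $\delta(\infty)=1$. Then $\delta(z)\overline{\delta(\bar z)}=1$, and
\begin{equation}\label{deltajump}
|\delta_+|^2=\alpha\ \text{ on left gaps},\qquad|\delta_+|=1\ \text{ on right gaps},\qquad\delta_+\delta_-=\rho e^{-\ii\omega_j}\ \text{ on }J_j .
\end{equation}
The function $\Re g_+$ is constant on each band. Put $\Omega_j=\omega_j+2t\Re g_+|_{J_j}$. Let $N=I+N_1/z+\cdots$ be analytic off $J$, with at most fourth-root singularities, and with the jump
$\left(\begin{smallmatrix}0&-e^{-\ii\Omega_j}\\e^{\ii\Omega_j}&0\end{smallmatrix}\right)$ on $J_j$. This model problem has a unique solution for all real $\Omega_j$ \cite{DKMVZ}. We set
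\[
\qas(x,t)=2\ii e^{2\ii tg_\infty}(N_1)_{12}.
\]
Thus $\qas=0$ if $m=0$. If $m=1$, then
\begin{equation}\label{one}
\qas=\frac{|J|}2e^{2\ii tg_\infty-\ii\omega_1},\qquad
\omega_1=\frac1\pi\int_{(-\infty,w)\setminus J}\frac{\log\alpha}{R}\dif s+\frac1\pi\int_J\frac{\arg\rho}{|R|}\dif s .
\end{equation}
If $m=2$, then
\[
\qas=\frac{|J|}2\,\frac{\Theta(0)\,\Theta\big(\mathcal A+\frac{\Omega_1-\Omega_2}{2\pi}\big)}{\Theta(\mathcal A)\,\Theta\big(\frac{\Omega_1-\Omega_2}{2\pi}\big)}\,e^{2\ii tg_\infty-\ii\Omega_2},\qquad
\Theta(z)=\sum_{k\in\mathbb Z}e^{2\pi\ii kz+\pi\ii k^2\tau_0}.
\]
Here $\tau_0$ and $\mathcal A$ are the integrals of $\ii|R|^{-1}/\int_{J_1}|R|^{-1}$ over $(e_1^+,e_2^-)$ and $(e_2^+,\infty)$, respectively. Apart from notation and misprints, $\qas$ is the leading term in \cite[Theorems 2.1--2.6]{WY}, without the $O(t^{-1/2})$ term of the vacuum sector.

Next we describe the soliton edge $w=\lambda_0:=\lambda_l^+$ of Cases C and E. In the adjacent middle sector $J=[\lambda_l^-,\lambda_r^+]=:[\mu-A,\mu+A]$. There $\delta$ and $\omega_1$ do not depend on $w$, and we call them $\delta^0$ and $\omega^0$. Put
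\begin{gather*}
X=-(\lambda_0+\mu)t-x,\qquad k_0=\sqrt{A^2-(\lambda_0-\mu)^2},\qquad T=\frac{4k_0^3}{A}\,t,\qquad
e^{\ii\vartheta}=\frac{\lambda_0-\mu-\ii k_0}{\lambda_0-\mu+\ii k_0},\\
H_j=c_0\,\frac{j!\,\Gamma(j+\frac32)}{T^{2j+3/2}}\,e^{2k_0X},\qquad
c_0=\frac4{\pi|\delta^0_+(\lambda_0)|^2}\sqrt{\frac{\lambda_0-\lambda_r^-}{2A}} .
\end{gather*}
Thus $X$ is the distance from the edge, counted positively into the DSW. Define
\begin{equation}\label{sol}
q_{\mathrm{sol}}(x,t)=Ae^{-2\ii\mu x-\ii(A^2+2\mu^2)t-\ii\omega^0}\prod_{0\le j\le t^{1/3}}\frac{1+e^{\ii\vartheta}H_j}{1+H_j}.
\end{equation}
Each factor is the profile of a dark soliton. The reflection $x\mapsto-x$ acts on both $q$ and $\qas$ (Appendix \ref{AppA}). It turns the edge $w=\lambda_r^-$ of Cases C and F into an edge of the type just described, and so defines $X$ and $q_{\mathrm{sol}}$ there too.

\begin{theorem}\label{T1}
Let $q_*=q_{\mathrm{sol}}$ in the zones $0\le X\le t^{1/3}$ behind the soliton edges, and $q_*=\qas$ everywhere else. In each of the Cases {\rm A--F},
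\[
\sup_{x\in\R}|q(x,t)-q_*(x,t)|=O\big(t^{-1/3}(\log t)^{4/3}\big),\qquad t\to\infty .
\]
In Cases {\rm A, B} and {\rm D} there is no soliton edge, and $q_*=\qas$.
\end{theorem}

This follows from the next two theorems, because $\varepsilon$ is bounded below outside the zones $0<X\le ct$.

\begin{theorem}\label{T2}
In each of the Cases {\rm A--F}, for all $x\in\R$ and all large $t$,
\[
|q(x,t)-\qas(x,t)|\le C(\log t)^{4/3}(t\varepsilon)^{-1/3}.
\]
\end{theorem}

\begin{theorem}\label{T3}
At every soliton edge the following estimates hold uniformly, for some $c>0$.

{\rm(i)} If $|X|\le t^{1/3}$, then $q=q_{\mathrm{sol}}+O(t^{-1/3})$.

{\rm(ii)} If $t^{1/3}\le X\le ct$, then $q=\qas+O(X^{-1}\log t)$.
\end{theorem}

The last theorem identifies the error just outside a rarefaction wave.

\begin{theorem}\label{T4}
In Cases {\rm B, D} and {\rm F}, fix $0<\sigma<(72A_l)^{-1/3}$ and let
$x=-\frac12(3\lambda_l^++\lambda_l^-)t-\frac32\sigma t^{1/3}(\log t)^{2/3}$. Then
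\[
\frac{q(x,t)}{\qas(x,t)}=1+\ii\Big(\frac{3\sigma^2}4-\frac1{3\pi}\sqrt{\frac{\sigma}{A_l}}+o(1)\Big)t^{-1/3}(\log t)^{4/3},
\]
and the constant in the bracket is negative. Hence the error in Theorem \ref{T1} has exactly the stated order in Cases {\rm B, D, F} and, by reflection, in Case {\rm E}.
\end{theorem}

\begin{remark}
For fixed $\xi$ inside a sector, the errors in \cite{WY} are smaller than ours. The gain here is that no value of $x$ is excluded. Theorem \ref{T4} shows that those smaller errors cannot hold uniformly.
\end{remark}

\section{The proofs of the main theorems}

The first transformation is the usual one,
\[
M^{(1)}=e^{-\ii tg_\infty\sigma_3}Me^{\ii t(g-\theta)\sigma_3},\qquad q=2\ii e^{2\ii tg_\infty}(M^{(1)}_1)_{12}.
\]
Its jump matrix is $\left(\begin{smallmatrix}\alpha_t&-\bar\rho_t\\ \rho_t&\beta_t\end{smallmatrix}\right)$, where
\[
\alpha_t=\alpha e^{-2t\Im g_+},\qquad\beta_t=\beta e^{2t\Im g_+},\qquad\rho_t=\rho e^{2\ii t\Re g_+}.
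\]
Fix $\varphi\in\R$; all estimates will be uniform in $\varphi$. In $\C^+$ put
\[
(f,h)=(e^{\ii\varphi},e^{-\ii\varphi})M^{(1)},\qquad(f_0,h_0)=(e^{\ii\varphi},e^{-\ii\varphi})N\delta^{\sigma_3},\qquad G=f_0h_0 .
\]
By the symmetry of $M$, the jump condition says that $\mathcal L(f,h)=0$ on $\R$, where
\[
\mathcal L(D_1,D_2)=\big(D_1-\rho_t\bar D_1-\alpha_t\bar D_2,\ D_2+\bar\rho_t\bar D_2-\beta_t\bar D_1\big).
\]
For any pair $D$ and $F=\mathcal LD$, direct multiplication gives the pointwise identities
\begin{align}
\alpha_t|D_2|^2+\beta_t|D_1|^2&=2\Re(D_1D_2)-\Re(F_1D_2+F_2D_1),\label{energy}\\
2\Re(D_1h-D_2f)&=F_1h-F_2f.\label{wedge}
\end{align}
By \eqref{deltajump}, the model satisfies
\begin{equation}\label{model}
f_0=\bar h_0\ \text{on right gaps},\qquad f_0=\alpha\bar h_0\ \text{on left gaps},\qquad f_0=\rho_t\bar f_0,\ \ h_0=-\bar\rho_t\bar h_0\ \text{on }J .
\end{equation}

We first prove bounds for $g$ and the model that remain valid when $J$ degenerates. Then \eqref{energy} gives a polynomial bound for $(f,h)$. Finally we insert a trial function in \eqref{energy} and \eqref{wedge}. Throughout, $L$ is a large fixed number.

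\subsection{Uniform estimates for the $g$-function and the model}
Call the finite endpoints of the gaps \emph{vertices}; there are at most five. For $s\in\R$ let $d=d(s)$ be the distance to the nearest vertex. Let $d_j\le d_j'$ be the distances from $s$ to the two endpoints of $J_j$, and put
\[
\G(s)=\prod_{j=1}^m(d_j'/d_j)^{1/2}\ge1,\qquad y(s)=d(s)\G(s).
\]
Since the points of $\Lambda$ are distinct, there are two possibilities when $m=2$:
\begin{equation}\label{alt}
\varepsilon\ge c,\qquad\text{or}\qquad|J_1|,|J_2|\ge c\ \text{ and }\ w\in\{e_1^+,e_2^-\}.
\end{equation}

\begin{lemma}\label{glemma}
The following statements hold uniformly for $|w|\le L$.

{\rm(i)} On bounded sets $g_+$ is H\"older continuous with exponent $1/2$.

{\rm(ii)} In the gaps $\sgn(s-w)g'\ge cd\G$. If $w\notin J^\circ$, then $\sgn(s-w)\Im g_+\ge cd^2\G$ on $J$.

{\rm(iii)} On bounded sets $\varepsilon y^3\le Cd^2\G\le Cd$.

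{\rm(iv)} $\int_{\R\setminus J}\min(1,\kappa/y)^2\,\G\dif s\le C\kappa$ for every $\kappa>0$.
\end{lemma}

\begin{proof}
If $w\in J^\circ$, then $J$ is a fixed interval, and the quadratic polynomial $g'R$ has one zero in each outer quarter of $J$. This gives (i) and (ii) in that case.

Let $w\notin J^\circ$. For $m=2$, \eqref{alt} gives $|s-w|\le C\max(d_1,d_2)$ on bounded sets. So for $m\ge1$ we have $|g'|\le2|s-w|\G\le C\dist(s,\partial J)^{-1/2}$ there. This proves (i), which is trivial for $m=0$.

The point $\eta_j$ is the barycentre of $J_j$ for the weight $|s-w|\prod_{k\ne j}|s-\eta_k|/|R|$. In either case of \eqref{alt}, and also for $m=1$, this weight is at most $C|J_j|(d_jd_j')^{-1/2}$ times its minimum over the middle third of $J_j$. So the middle third carries a fixed fraction of the mass, and $\dist(\eta_j,\partial J_j)\ge2c_1|J_j|$ for some $c_1>0$. Since $|s-w|\ge d$, we get $|g'|\ge cd\G$ in the gaps, and on the part of $J_j$ where $d\le c_1|J_j|$.

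The signs are read off from \eqref{g}. On $J_j$ the function $\sgn(s-w)\Im g_+$ increases from $0$ until $\eta_j$ and then decreases to $0$. If $d(s)\le c_1|J_j|$, integrate $g'$ over the points whose distance from the nearest endpoint lies in $[d(s)/2,d(s)]$. This gives the bound in (ii). On the rest of $J_j$ we have $d\asymp|J_j|$ and $\G\asymp1$, and the bound follows from the monotonicity just noted.

Statement (iii) amounts to $\G^2\le C/(\varepsilon d)$ and $\G\le C/d$. These hold because $d_j\ge d$ and, for $m=2$, $\max(d_1,d_2)\ge\varepsilon/2$.

For (iv), let $\lambda$ be the vertex nearest to $s$, and let $s'$ lie between them. When $s$ is replaced by $s'$, each factor of $\G$ grows by at most $(d(s)/d(s'))^{1/2}$. Only bands beyond $\lambda$ give growing factors. If there are two such bands, the farther one is at distance at least $c$, by \eqref{alt}. Hence $\G(s')\le C(d(s)/d(s'))^{1/2}\G(s)$, and $Y(s):=|\int_\lambda^s\G|\le Cy(s)$. So each half of a bounded gap, and each unbounded gap, contributes at most $\int_0^\infty\min(1,C\kappa/Y)^2\dif Y=2C\kappa$.
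\end{proof}

In all cases $\Im g_+$ has the sign of $s-w$ on $J$. Moreover $\alpha=0$ on $J\cap(-\infty,w)$, and $\beta=0$ on $J\cap(w,\infty)$. Therefore
\begin{equation}\label{small}
0\le\alpha_t,\beta_t\le2e^{-2t|\Im g_+|}\quad\text{on }\R .
\end{equation}

\begin{lemma}\label{mlemma}
Let $\Lambda'=\partial J\cup(\Lambda\setminus J^\circ)$. For all $w$, we have $0\le G\le\G$ in the gaps, and
\[
\|N(z)\|^2\le\frac{C(1+|z|)^m}{|R(z)|},\qquad
|\delta(z)|^{\pm1}\le C\min(1,\dist(z,\Lambda'))^{-C}\min(1,\dist(z,\Lambda))^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $p=(p_1,p_2)=(e^{\ii\varphi},e^{-\ii\varphi})N$. Then $G=p_1p_2$ changes sign across $J$, so $GR$ is a monic polynomial of degree $m$. Off $J$ on the real line $p_2=\bar p_1$, so $G\ge0$ there. Hence the polynomial has one zero in each band, and $G\le\G$.

The jumps of $N$ are constant and unitary, and $|p|^2|R|$ is locally bounded. So $\log(|p|^2|R|)$ is subharmonic in $\C$. It equals $m\log|z|+O(1)$ at infinity. For any segment $\Sigma$, comparison with the Green function of $\C\setminus\Sigma$ (the Bernstein-Walsh lemma) gives
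\begin{equation}\label{BW}
|p(z)|^2|R(z)|\le C\big(1+\dist(z,\Sigma)/|\Sigma|\big)^m\sup_\Sigma|p|^2|R| .
\end{equation}
On $\Sigma=[L,L+1]$ we have $|p|^2=2G\le C$. This bounds $N$.

For $\delta$, put
\[
\chi(z)=-\frac1\pi\int_{J\cap(-\infty,w)}\frac{\arg a_+(s)}{s-z}\dif s .
\]
The density is piecewise H\"older, with jumps of size at most $\pi/4$ on $\Lambda\cup\partial J$. So $|\Re\chi|\le C+\frac14\sum_{\lambda\in\Lambda\cup\partial J}\log^+|z-\lambda|^{-1}$. The function $\log\delta-\chi$ has constant imaginary part on each band. Hence $\mathcal H=\log|\delta|-\Re\chi$ extends by even reflection to a harmonic function in $\C^+\cup J^\circ\cup\C^-$. It is bounded at infinity, and it grows at most like a power of a logarithm at finitely many boundary points.

Let $\mathsf g_\lambda$ be the Green function of $\C\setminus\{s\in\R:|s|\ge L\}$ with pole $\lambda$. It is nonnegative and superharmonic, and equals $\log^+|z-\lambda|^{-1}+O(1)$. By \eqref{deltajump}, $|\mathcal H|\le C+C\sum_{\lambda\in\Lambda'}\mathsf g_\lambda$ on the gaps. By the maximum principle this holds everywhere.
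\end{proof}

\subsection{An a priori estimate}
The left side of \eqref{energy} degenerates on $I_l\cup I_r$. The monotonicity of $\Re g$ compensates for this.

\begin{lemma}\label{apriori}
There is $K$ such that $\|D\|_2\le t^K\|\mathcal LD\|_2$ for all $D\in H^2\times H^2$ and $|w|\le L$. In particular
\begin{equation}\label{poly}
\|f-e^{\ii\varphi}\|_2+\|h-e^{-\ii\varphi}\|_2\le Ct^K .
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\overline{I_l}\cup J\cup\{s:\dist(s,\Lambda)\le t^{-2}\}$. Off $S$ we have $\alpha_t\ge c/t$, and on $S$ we have $|\rho|\ge1/2$. The jumps of $\arg\rho$ are $\pm\pi/2$. So there is a fixed Lipschitz function $\Phi_0$ with $|\arg\rho-\Phi_0|\le0.9$ on $S$.

On each component of $S$, the function $\Phi_0+2t\Re g_+$ is nondecreasing up to a bounded error. Indeed, $\Re g_+$ is constant on bands, $I_l\setminus J$ lies to the right of $w$, and Lemma \ref{glemma}(i) covers the intervals of length $O(t^{-2})$. Add a multiple of $2\pi$ on each component, so that the increments between consecutive components lie in $[-\pi,\pi]$, and interpolate linearly. Then continue the function linearly to constant values at both ends. We obtain a function $\Phi$ with these properties:
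\begin{itemize}
\item $|\Phi(s)-\Phi(s')|\le Ct|s-s'|^{1/2}$, and $\Phi(s')\ge\Phi(s)-C$ for $s'\ge s$;
\item $\Phi=0$ on $(-\infty,-L]$ and $\Phi=2\pi k$ on $[L,\infty)$, with an integer $0\le k\le Ct$;
\item the unimodular function $\hat\rho$, equal to $\rho_t/|\rho_t|$ on $S$ and to $e^{\ii\Phi}$ off $S$, satisfies $|\hat\rho-e^{\ii\Phi}|\le0.9$.
\end{itemize}

For $1\le j\le k$ let $s_j$ be the first point where $\Phi=2\pi j$. Then $s_{j+1}-s_j\ge ct^{-2}$. Let $\mathcal B$ be the Blaschke product with zeros $s_j+\ii t^{-3}$ and $\mathcal B(\infty)=1$. Both $\Phi$ and $\arg\mathcal B$ differ from $2\pi\#\{j:s_j\le s\}$ by $O(1)$. So $\Phi-\arg\mathcal B$ is bounded by $C/(1+|s|)$, and its H\"older constant is at most $t^C$. Its Hilbert transform is therefore $O(\log t)$. This gives an outer function $Q$ with
\[
e^{\ii\Phi}=\mathcal BQ/\bar Q,\qquad t^{-C}\le|Q|\le t^C .
\]
Since $\int e^{\ii\Phi}|Q|^2D_2^2=\int\mathcal BQ^2D_2^2=0$, we get
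\[
\int|Q|^2\big(|D_2|^2+\Re(\hat\rho D_2^2)\big)\ge\tfrac1{10}\|QD_2\|_2^2 .
\]
Let $F=\mathcal LD$. On $S$ the bracket equals $2(\Re(\hat\rho^{1/2}D_2))^2$, which is at most $2|D_2+\bar\rho_t\bar D_2|^2=2|F_2+\beta_t\bar D_1|^2$. Off $S$ it is at most $Ct\alpha_t|D_2|^2$. Now use \eqref{small}, \eqref{energy} and $\int D_1D_2=0$:
\[
\|D_2\|_2^2\le t^C\Big(\|F\|_2^2+\int\alpha_t|D_2|^2+\beta_t|D_1|^2\Big)\le t^C\big(\|F\|_2^2+\|F\|_2\|D\|_2\big).
\]
The same argument bounds $D_1$. One replaces $I_l,\alpha_t,\beta_t,\rho_t$ by $I_r,\beta_t,\alpha_t,-\bar\rho_t$, and notes that $I_r\setminus J$ lies to the left of $w$, where $g$ decreases. This proves the first claim. Since $\|\mathcal L(e^{\ii\varphi},e^{-\ii\varphi})\|_2\le C$, \eqref{poly} follows.
\end{proof}

\subsection{The uniform estimate: proof of Theorem \ref{T2}}
Suppose first that $|w|>L$. Open lenses as in Appendix \ref{AppB}, with $z_\pm=w$ and rays at the angles $\pi/4$ and $3\pi/4$. On these rays $N$ and $\delta^{\pm1}$ are bounded, $r$ and $ab$ are $O(1/L)$, and $g'=2(z-w)(1+O(1/L))$. So $M^{(3)}N^{-1}$ has the jump $I+O(L^{-1}e^{-t|z-w|^2})$. For large $L$, \eqref{norm} gives $q-\qas=O(t^{-1/2})$. From now on $|w|\le L$.

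\subsubsection{The cut-off function}
For each vertex $\lambda$ define in $\C^+$
\[
u_\lambda(z)=\frac{\ii}{z-\lambda}\prod_{J_j\subset[\lambda,\infty)}\Big(\frac{z-e_j^-}{z-e_j^+}\Big)^{1/2}\prod_{J_j\subset(-\infty,\lambda]}\Big(\frac{z-e_j^+}{z-e_j^-}\Big)^{1/2}.
\]
Its argument is $0$ on the bands and $\pm\pi/2$ on the gaps, so $\Re u_\lambda\ge0$ in $\C^+$. If $\lambda$ is the vertex nearest to $s\in\R$, then $|u_\lambda(s)|=1/y(s)$. In the gaps $|u_\lambda|\le1/y$ for every $\lambda$. Indeed $|u_\lambda|\G=|s-\lambda|^{-1}\prod d_j'/d_j$, with the product over the bands between $\lambda$ and $s$. Order these bands starting from $\lambda$; then each numerator is at most the preceding denominator.

With constants $K_1,K_2$ to be chosen, put
\[
n=\lceil K_1\log t\rceil,\qquad\kappa=\Big(\frac{K_2n}{t\varepsilon}\Big)^{1/3},\qquad
W=\prod_\lambda(1+\kappa u_\lambda)^{-n},\qquad W^*=\prod_\lambda(1-\kappa u_\lambda)^{-n}.
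\]
We must prove that $q-\qas=O(n\kappa)$. We have $|W|\le1$ in $\C^+$, and $W$ is real on $J$. On the gaps $W^*=\bar W$, and $\Delta:=W-\bar W$ satisfies $|\Delta|\le2\min(1,5n\kappa/y)$. By Lemmas \ref{glemma}(iv) and \ref{mlemma},
\begin{equation}\label{cost}
\int_{\R\setminus J}|\Delta|^2G\dif s\le Cn\kappa .
\end{equation}

Over each gap consider the lens $\{s+\ii v:0\le v\le d(s)\tan\frac\pi{20}\}$. Let $\Gamma$ be the union of the upper boundaries of the lenses. When $z$ moves vertically from $s$ inside a lens, each linear factor of $g'$ or $u_\lambda$ changes its argument by at most $\pi/20$, and its modulus by a bounded factor. So $\arg g'$ changes by at most $\pi/4$, and $\arg u_\lambda$ by at most $3\pi/20$.

This has two consequences. First, by Lemma \ref{glemma}(ii), $\sgn(s-w)\Im g(z)\ge cd^2\G$ on $\Gamma$, where $d,\G,y$ are evaluated at $s=\Re z$. Second, $|1-\kappa u_\lambda|\ge\frac12\max(1,\kappa|u_\lambda|)$. So $W^*$ is analytic in the lenses, and $|W^*|\le(C_0\min(1,Y))^n$ there, with $Y=y/\kappa$ and an absolute constant $C_0$.

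By Lemma \ref{glemma}(iii), on the part of $\Gamma$ where $d\le1$ we get
\[
|W^*|^ke^{-2t|\Im g|}\le\big[(C_0\min(1,Y))^ke^{-cK_2Y^3}\big]^n,\qquad k=1,2 .
\]
Fix $K_2$ so large that the bracket is at most $e^{-1}\min(1,Y)^{1/2}$ for all $Y>0$. Lemma \ref{glemma}(iii) also gives $Y^3\le Ctd$. Hence
\begin{equation}\label{tiny}
|W^*|^ke^{-2t|\Im g|}\le t^{-K_1}\min(1,Ctd)^{n/6}.
\end{equation}
By Lemma \ref{mlemma} and Appendix \ref{AppA}, the functions $f_0,h_0,r,ab$ are $O(d^{-C})$ on this part of $\Gamma$. The right side of \eqref{tiny}, multiplied by $d^{-C}$, is $O(t^{C-K_1})$. Where $d\ge1$, these four functions are bounded and the left side of \eqref{tiny} is at most $C_0^{2n}e^{-ctd^2}$. Here and below, the constants $C$ in exponents do not depend on $K_1$.

On $J$ we have $|W|\le\min(1,Y)^n$. If $w\notin J^\circ$, then \eqref{tiny} holds on $J$ with $W$ in place of $W^*$, by Lemma \ref{glemma}(ii). With \eqref{small} and Lemma \ref{mlemma} this gives, for large $K_1$,
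\begin{equation}\label{bands}
\int_J\big(\alpha_t|Wh_0|^2+\beta_t|Wf_0|^2\big)\dif s\le Ct^{-1/2}.
\end{equation}
This bound also holds if $w\in J^\circ$. The integrand is then supported on $J\setminus(I_l\cap I_r)$. Up to endpoints, this set consists of at most two intervals, each joining a vertex to a point $\lambda\in\Lambda\cap J^\circ$. On the half next to the vertex, $|\Im g_+|=|s-w||R|\ge cd^2\G$, and the same argument applies. On the other half the integrand is at most $C|s-\lambda|^{-1/2}e^{-ct|s-\lambda|}$.

\subsubsection{The trial function}
On $\R$ put $\tilde f=Wf_0+f^\sharp$ and $\tilde h=Wh_0+h^\sharp$, where
\[
f^\sharp=\rho_t\bar Wh_0=re^{2\ii tg}W^*h_0\ \text{ on right gaps},\qquad
h^\sharp=-\frac{\bar\rho_t}{\alpha}\bar Wf_0=ab\,e^{-2\ii tg}W^*f_0\ \text{ on left gaps},
\]
and both vanish elsewhere. By Lemma \ref{mlemma} and the vanishing of $W$ at the vertices, $Wf_0-e^{\ii\varphi}$ and $Wh_0-e^{-\ii\varphi}$ belong to $H^2$.

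Integrals over $\R$ that do not converge absolutely are understood as $\lim_{v\to\infty}\int\frac{v^2}{s^2+v^2}(\cdots)\dif s$. The functions $f^\sharp$ and $h^\sharp$ continue analytically into the lenses, so integrals containing them can be moved to $\Gamma$. There we use \eqref{tiny}. We also use \eqref{poly} and the fact that arc length on $\Gamma$ is a Carleson measure. Fixing $K_1$ large enough, we find that
\begin{equation}\label{osc}
\text{the integrals of }\ f^\sharp h,\ \ f^\sharp Wh_0,\ \ f^\sharp W^*h_0,\ \ h^\sharp f,\ \ h^\sharp Wf_0,\ \ h^\sharp W^*f_0\ \text{ are }O(t^{-1}).
\end{equation}

Let $F=\mathcal L(\tilde f,\tilde h)$. From \eqref{model} and $\alpha\beta+|\rho|^2=1$ one computes
\[
\begin{array}{l|l|l}
&F&F_1\tilde h-F_2\tilde f\\\hline
\text{right gaps}&\Delta\,(\alpha f_0,\ h_0-\bar\rho_t\bar h_0)&-|\rho|^2\Delta^2G-2\Re(\Delta f^\sharp h_0)\\
\text{left gaps}&\Delta\,(f_0+\rho_t\bar f_0,\ \beta\bar f_0)&|\rho|^2\Delta^2G+2\Re(\Delta h^\sharp f_0)\\
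\text{bands}&-W(\alpha_t\bar h_0,\ \beta_t\bar f_0)&\beta_t|Wf_0|^2-\alpha_t|Wh_0|^2
\end{array}
\]
In particular $F_1=0$ where $\alpha=0$, and $F_2=0$ where $\beta=0$. On right gaps $\beta=1$ and $|f_0|^2=|h_0|^2=G$. On left gaps $|f_0|^2=\alpha G$. So \eqref{cost}, \eqref{bands} and \eqref{osc} give, with the convention $0/0=0$,
\begin{equation}\label{res}
\mathcal R:=\int\frac{|F_1|^2}{\alpha_t}+\frac{|F_2|^2}{\beta_t}\le Cn\kappa,\qquad\Big|\int F_1\tilde h-F_2\tilde f\Big|\le Cn\kappa .
\end{equation}

\subsubsection{The error estimate}
Let $D=(\tilde f-f,\tilde h-h)\in L^2$, so that $\mathcal LD=F$. Since $f^\sharp h^\sharp=0$,
\[
D_1D_2=(Wf_0-f)(Wh_0-h)+f^\sharp(Wh_0-h)+h^\sharp(Wf_0-f).
\]
The first term lies in $H^1$ and has integral zero. So $\int D_1D_2=O(t^{-1})$ by \eqref{osc}. Put $\mathcal N=\int\alpha_t|D_2|^2+\beta_t|D_1|^2$. By \eqref{energy} and the Cauchy-Schwarz inequality, $\mathcal N\le Ct^{-1}+(\mathcal R\mathcal N)^{1/2}$. Hence $\mathcal N\le Cn\kappa$. Now \eqref{wedge} and \eqref{res} give
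\[
2\Big|\int\Re(\tilde fh-\tilde hf)\Big|\le\Big|\int F_1\tilde h-F_2\tilde f\Big|+\Big|\int F_1D_2-F_2D_1\Big|\le Cn\kappa+(\mathcal R\mathcal N)^{1/2}\le Cn\kappa .
\]
By \eqref{osc} we may drop $f^\sharp$ and $h^\sharp$ on the left. Thus $\int\Re U=O(n\kappa)$ for $U=W(f_0h-h_0f)\in H^1+H^2$.

Write $N\delta^{\sigma_3}-M^{(1)}=Z/z+o(1/z)$ along the imaginary axis. By symmetry $Z_{21}=\bar Z_{12}$. The Poisson formula gives
\[
\frac1\pi\int\Re U=\lim_{v\to\infty}v\Re U(\ii v)=\Im(Z_{11}-Z_{22})-2\Im(e^{2\ii\varphi}Z_{12}).
\]
This is $O(n\kappa)$ for every $\varphi$. Subtracting the values at $\varphi$ and $\varphi+\pi/2$ shows that $Z_{12}=O(n\kappa)$. Since $|\qas-q|=2|Z_{12}|$, Theorem \ref{T2} is proved. \qed

\subsection{The soliton edge: proof of Theorem \ref{T3}}
By reflection it suffices to treat the edge $\lambda_0=\lambda_l^+$. Let $R_0$, $\gamma$ and $\E$ belong to $[\lambda_l^-,\lambda_r^+]$, and put $g_0=(z-\lambda_0)R_0$. Along each horizontal line in $\C^+$, $\arg g_0$ decreases from $2\pi$ to $0$. So a single curve from $\lambda_0$ to $\ii\infty$ separates the set $\Im g_0<0$, on its left, from the set $\Im g_0>0$. Fix $\lambda_0<\lambda_1<z_+<\lambda_r^+$, and a contour $\Gamma_+$ from $z_+$ on which $\Im g_0\ge c(1+|z|^2)$.

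\subsubsection{The soliton train: $|X|\le t^{1/3}$}
Here we use $\delta^0$ and the one-band function $g=g_0-(X/t)R_0=z^2+\xi z+O(1)$. For this function $2tg_\infty=-2\mu x-(A^2+2\mu^2)t$. Open lenses along $\Gamma_+$, and along a fixed contour $\Gamma_-$ from a point $z_-\in I_l\cap I_r$ on which $\Im g_0\le-c(1+|z|^2)$. Remove $\omega^0$ by a constant diagonal conjugation. Then $M^{(3)}$ has exponentially small jumps on the lens contours. On $\R$ it has the jump of $\E$, except on $(\lambda_0,z_+)$, where the jump is
\begin{equation}\label{gasjump}
\begin{pmatrix}\varpi&-1\\1&0\end{pmatrix},\qquad
\varpi(s)=\alpha|\delta^0_+|^{-2}\exp\big(2|R_0(s)|\,(X-t(s-\lambda_0))\big)>0 .
\end{equation}

\emph{Step 1: an exact parametrix.} Put $v=((\lambda_r^+-s)/(s-\lambda_l^-))^{1/2}$, and let $\mathrm d\mathsf m=\varpi\,|\mathrm dv|/2\pi$ for $s\in(\lambda_0,\lambda_1)$. Let $\mathcal K\ge0$ be the operator on $L^2(\mathsf m)$ with kernel $1/(v+v')$. By Cauchy's determinant formula,
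\[
\tau[\phi]:=\det(I+\mathcal K\phi)=\sum_{k\ge0}\frac1{k!}\int\prod_{i<j}\Big(\frac{v_i-v_j}{v_i+v_j}\Big)^2\prod_{i=1}^k\frac{\phi(v_i)\dif\mathsf m(v_i)}{2v_i}.
\]
Let $B_u(v)=(u+v)/(u-v)$. Expanding $\prod_iB_u(v_i)$ in partial fractions in $u$ gives the classical identity
\begin{equation}\label{sato}
\tau[\phi B_u]=\tau[\phi]+\int\frac{\phi(v)\,\tau[\phi B_{-v}]}{u-v}\dif\mathsf m(v).
\end{equation}
With $u=-\ii\gamma(z)^2$ and $\psi(v)=(1-\ii v)/(1+\ii v)$, define
\[
P(z)=\frac1{\tau[1]}\begin{pmatrix}\E_{11}\tau[\psi B_u]&\E_{12}\tau[\psi B_{-u}]\\ \E_{21}\tau[\psi^{-1}B_u]&\E_{22}\tau[\psi^{-1}B_{-u}]\end{pmatrix}.
\]
At $z=\infty$ we have $u=-\ii$, and $B_{\pm\ii}=\psi^{\pm1}$. So $P(\infty)=I$.

On the band $u_\pm=\pm v-\ii0$, $\E_{11,-}=\ii\psi\E_{11,+}$ and $\E_{21,-}=\ii\psi^{-1}\E_{21,+}$. By \eqref{sato}, $\tau[\phi B_{v-\ii0}]-\tau[\phi B_{v+\ii0}]=\ii\varpi\phi\,\tau[\phi B_{-v}]$ on the support of $\mathsf m$. Hence $P$ has the jump \eqref{gasjump} on $(\lambda_0,\lambda_1)$ and the jump of $\E$ on the rest of the band. Its singularity at $\lambda_1$ is logarithmic, and $\det P=1$ by Liouville's theorem.

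On the lens contours $|B_{\pm u}|\le C$, so $\|P\|\le C\tau[C]/\tau[1]$ there. Step 2 shows that $\tau[C]/\tau[1]\le e^{Ct^{1/3}}$. On $(\lambda_1,z_+)$ we have $\varpi\le e^{-ct}$. The jump of $M^{(3)}P^{-1}$ there involves only the second column of $P_+$, which is bounded because $|\psi^{\pm1}B_{-v}|\le1$. So all jumps of $M^{(3)}P^{-1}$ are exponentially close to $I$, and \eqref{norm} gives
\begin{equation}\label{gas}
q=Ae^{2\ii tg_\infty-\ii\omega^0}\,\tau[\psi^2]/\tau[1]+O(e^{-ct}).
\end{equation}

\emph{Step 2: the eigenvalues $\nu_0\ge\nu_1\ge\cdots$ of $\mathcal K$.} Let $v_0=v(\lambda_0)$ and
\[
\zeta=\frac{v_0-v}{v_0+v}=\frac{A}{2k_0^2}(s-\lambda_0)+O((s-\lambda_0)^2).
\]
In this variable $\mathcal K$ is unitarily equivalent to the operator with kernel $(1-\zeta\zeta')^{-1}$ on $L^2(\mathsf n)$. Here $\mathrm d\mathsf n=\varpi\dif\zeta/2\pi$ is supported in a fixed compact subset of $[0,1)$. So the $\nu_j$ are the min-max values of the form $\int|\phi|^2\dif\mathsf n$ on the Hardy space of the unit disc.

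Put $\epsilon=t^{-1/3}$ and $\zeta_1=C_1\epsilon^2$, with $C_1$ large. Near $\lambda_0$, the function $\alpha(s)(s-\lambda_0)^{-1/2}$ is analytic, with value $4(\lambda_0-\lambda_r^-)^{1/2}/k_0$ at $\lambda_0$. Therefore on $(0,\zeta_1)$
\[
\mathsf n_-\le\mathsf n\le\mathsf n_+,\qquad
\mathrm d\mathsf n_\pm=c_0e^{2k_0X}\zeta^{1/2}e^{-T(1\mp C\epsilon^2)\zeta}\dif\zeta .
\]
For large $C_1$, the integrals of $e^{2\zeta/\epsilon}$ over $\zeta>\zeta_1$ against $\mathsf n$ and $\mathsf n_\pm$ are $O(e^{-2/\epsilon})$.

Let $j\le1/\epsilon$. The monic orthogonal polynomials $\pi_j^\pm$ of $\mathsf n_\pm$ on $(0,\infty)$ are rescaled Laguerre polynomials $L_j^{(1/2)}$. Their zeros lie in $(0,C\epsilon^2)$, and their squared norms are $H_j(1+O(\epsilon))$. Also $H_{j+1}/H_j=O(\epsilon^4)$. We claim that
\begin{equation}\label{eig}
\nu_j=H_j(1+O(\epsilon))+O(e^{-1/\epsilon})\quad(j\le1/\epsilon),\qquad\sum_{j>1/\epsilon}\nu_j=O(e^{-1/\epsilon}).
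\end{equation}

For the upper bound, restrict the form to the multiples of the Blaschke product with the zeros of $\pi_j^+$. This subspace has codimension $j$. A unit vector $\phi$ in it is bounded on the support of $\mathsf n$, and satisfies $|\phi|\le(1+O(\epsilon))|\pi_j^+|$ on $(0,\zeta_1)$.

For the lower bound, let $\phi=\sum_{i\le j}\phi_i\pi_i^-$ be a unit vector. The Hardy norm of $\pi_i^-$ is at most $(1+C\epsilon^2)^i=1+O(\epsilon)$. By the Cauchy-Schwarz inequality,
\[
1\le(1+O(\epsilon))\sum_{i\le j}H_i^{-1}\int|\phi|^2\dif\mathsf n_-=\frac{1+O(\epsilon)}{H_j}\int|\phi|^2\dif\mathsf n_- .
\]
Since $|\phi(\zeta)|^2\le(j+1)e^{2j\zeta}$, the part $\zeta>\zeta_1$ of the last integral is $O(e^{-1/\epsilon})$.

Finally, $\sum_{j\ge k}\nu_j$ is at most the trace of the form on the multiples of $\zeta^k$, which is $\int\zeta^{2k}(1-\zeta^2)^{-1}\dif\mathsf n$. For $k>1/\epsilon$ this is at most $\zeta_1^{2k}e^{C/\epsilon}+O(e^{-1/\epsilon})$. This proves \eqref{eig}. It follows that $\tau[C]/\tau[1]=\prod(1+C\nu_j)/(1+\nu_j)\le e^{C/\epsilon}$, as used in Step 1.

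\emph{Step 3: evaluation.} We have $|\psi|=1$ and $\psi(v_0)^2=e^{\ii\vartheta}$. Thus $|\prod_{i=1}^k\psi(v_i)^2-e^{\ii k\vartheta}|\le C\sum_i\zeta_i$. Summing the series for $\tau$ gives
\[
\frac{|\tau[\psi^2]-\tau[e^{\ii\vartheta}]|}{\tau[1]}\le C\operatorname{tr}\big(\zeta\,\mathcal K(I+\mathcal K)^{-1}\big)\le C\zeta_1\sum_j\frac{\nu_j}{1+\nu_j}+C\mathsf n(\{\zeta>\zeta_1\})=O(\epsilon).
\]
Moreover $\tau[e^{\ii\vartheta}]/\tau[1]=\prod_j(1+e^{\ii\vartheta}\nu_j)/(1+\nu_j)$, and each factor has modulus at most one. By \eqref{eig}, this product differs from the one in \eqref{sol} by at most $C\epsilon\sum_jH_j(1+H_j)^{-2}+O(\epsilon)$. The sum is bounded, because $H_j$ decreases geometrically. With \eqref{gas}, this proves (i).

\subsubsection{The elliptic wave with a small gap: $t^{1/3}\le X\le ct$}
Now $g$ and $\delta$ are those of \eqref{g} and \eqref{delta}, and $w=\lambda_0+\varepsilon$ with $\varepsilon$ small. The Whitham relation \cite[Section 3.1.2]{WY} reads
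\[
\frac Xt=\frac\varepsilon2+\frac{\varepsilon(\lambda_r^+-w)\mathsf K}{(\lambda_r^+-\lambda_0)\mathsf E-\varepsilon\mathsf K},
\]
where $\mathsf K,\mathsf E$ are the complete elliptic integrals, with squared complementary modulus $\asymp\varepsilon$. So $X\le Ct\varepsilon\log(1/\varepsilon)$, and $t\varepsilon\ge cX/\log t\ge t^{1/4}$. It suffices to prove that $q-\qas=O(1/(t\varepsilon))$.

As $\varepsilon\to0$, the linear conditions that determine $\prod(z-\eta_j)$ converge to a nondegenerate system. Since $g_0$ vanishes at $\lambda_l^-,\lambda_0,\lambda_r^+$, the solution of that system is $g_0'R_0/2$. Hence $g\to g_0$ in $\C^+$, uniformly relative to $1+|z|^2$. Near $\lambda_0$ we have $g'=\ii\,\phi(z)((z-w)/(z-\lambda_0))^{1/2}$, where $\phi$ is analytic and uniformly bounded, and $\phi(\lambda_0)\ge c$.

Open lenses with $z_-=w$, and let $\Gamma_-$ leave $w$ at the angle $2\pi/3$. On this ray the square root has argument in $(0,\pi/3)$. So on an initial segment of fixed length, $\Im g\le-c|z-w|$ outside the disc $\mathcal U=\{|z-w|<c\varepsilon\}$. Continue $\Gamma_-$ in the set $\Im g_0<0$. On $(w,z_+)\setminus\mathcal U$, Lemma \ref{glemma}(ii) gives $\Im g_+\ge c(s-w)$.

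In $\mathcal U$, the function $g$ is $\varepsilon^{-1/2}(w-z)^{3/2}$ times an analytic function of modulus $\asymp1$. The function $\Pi^2=-ab\,\delta^2e^{\ii\Omega_2}$ equals $|\delta_+|^2/\alpha$ on the band and is unimodular on the gap. So conjugation by $\Pi^{\sigma_3}$ reduces the jumps in $\mathcal U$ to those of the Airy model \cite{DKMVZ}, as in \cite[Section 3.1.2]{WY}. The resulting parametrix satisfies
\[
M^{(\mathrm{loc})}=N\,\Pi^{\sigma_3}\big(I+O(1/(t\varepsilon))\big)\Pi^{-\sigma_3}\quad\text{on }\partial\mathcal U\cap\C^+,
\]
and the symmetric relation in $\C^-$. We need two bounds that are uniform in $\varepsilon$.

First, $|\Pi|\asymp1$ on $\partial\mathcal U$. In the proof of Lemma \ref{mlemma}, the density of $\chi$ now vanishes near $\lambda_0$. Also $\log|\delta_+|=\frac14\log(s-\lambda_0)+O(1)$ on the small gap. So $|\mathcal H+\frac14\mathsf g_{\lambda_0}|\le C+C\sum_{\lambda\in\Lambda\setminus\{\lambda_0\}}\mathsf g_\lambda$ on the gaps, and hence everywhere. Thus $|\delta|^2\asymp|z-\lambda_0|^{1/2}\asymp1/|ab|$ near $\lambda_0$ in $\C^+$.

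Second, let $s_*$ be the midpoint of the small gap, and $S=N(s_*)$. Then $\|S\|^2\le C/\varepsilon$ by Lemma \ref{mlemma}, and we claim that $S^{-1}N=O(1)$ on $\partial\mathcal U$. Since $S=\sigma_1\bar S\sigma_1$, the vector $p=(e^{\ii\varphi},e^{-\ii\varphi})S^{-1}N$ is a positive multiple of one of the vectors in the proof of that lemma. So on the small gap $|p|^2|R|$ is the modulus of a quadratic polynomial with zeros in the bands. At $s_*$ its value is $2|R(s_*)|\asymp\varepsilon$, so it is $O(\varepsilon)$ on the whole gap. Apply \eqref{BW} with $\Sigma=[\lambda_0,w]$. Since $|R|\asymp\varepsilon$ on $\partial\mathcal U$, the claim follows.

Let $E=M^{(3)}N^{-1}$ outside $\mathcal U$ and $E=M^{(3)}(M^{(\mathrm{loc})})^{-1}$ inside. The jump of $S^{-1}ES$ is $I+O(1/(t\varepsilon))$ on $\partial\mathcal U$, a circle of length $O(\varepsilon)$. Elsewhere it is $I+O(\varepsilon^{-C}e^{-ct\varepsilon})$ in $L^1\cap L^\infty$. By \eqref{norm}, $S^{-1}E_1S=O(1/t)$. So $E_1=O(1/(t\varepsilon))$, which proves (ii). \qed

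\subsection{The edge of the rarefaction wave: proof of Theorem \ref{T4}}
Put $\lambda=\lambda_l^+=\max\Lambda$, $\xi_1=-\frac12(3\lambda+\lambda_l^-)$ and $\ell=\sigma(\log t/t)^{2/3}$. Then $\xi=\xi_1-\frac32\ell$ lies in the plane wave sector. We show that $q$ nevertheless still follows the continuation of the rarefaction wave.

Let $\hat w=\lambda+\ell$ and $\hat J=[\lambda_l^-,\hat w]$. Let $\hat R$, $\gamma$ and $\E$ belong to $\hat J$, and put
\[
\hat g=(z-\hat w)\hat R=z^2+\xi z+\hat g_\infty+O(1/z),\qquad
\hat g_\infty=\tfrac16\big(\xi^2-2\lambda_l^-\xi-2(\lambda_l^-)^2\big).
\]
Define $\hat\delta$ and $\hat\omega$ by \eqref{delta} for $\hat J$ and $\hat w$, with $\arg a_+$ replaced on $\hat J$ by $-\frac12\arg\rho$. The function $\arg\rho$ equals $\pi/2$ on $[\lambda,\hat w]$ and is H\"older continuous with exponent $1/2$ near $\lambda$. The Plemelj-Privalov theorem, applied in the variable $(z-\hat w)^{1/2}$, gives $\hat\delta^2e^{\ii\hat\omega}=\ii+O(|z-\hat w|^{1/4})$ uniformly in $\ell$. Also $r=\ii+O(|z-\lambda|^{1/2})$.

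Open lenses along the ray at the angle $\pi/3$ from $z_+=\hat w$, and along the ray at the angle $3\pi/4$ from a fixed $z_-\in I_l$ with $z_->\lambda_r^+$. Remove $\hat\omega$ by conjugation. Let $\mathcal U$ be a small disc of fixed radius about $\hat w$. Outside $\mathcal U$ the jumps of $M^{(3)}$ are exponentially close to those of $\E$. Inside $\mathcal U$ we compare them with the Airy jumps
\[
\begin{pmatrix}0&-1\\1&e^{-2\ii t\hat g_+}\end{pmatrix}\ \text{on }\hat J,\qquad
\begin{pmatrix}1&0\\e^{2\ii t\hat g}&1\end{pmatrix}\ \text{on }\Gamma_+,
\]
and the symmetric jump in $\C^-$. Put $\zeta=t^{2/3}(z-\hat w)$. The differences are $O((|z-\hat w|+\ell)^{1/4}e^{-c|\zeta|^{3/2}})$, apart from terms $O(\alpha_t)$ on $(\lambda,\hat w)$. On that interval $|\zeta|\le\sigma(\log t)^{2/3}$ and
\[
\alpha_t\le C\ell^{1/2}\exp\big(2t\ell^{3/2}(2A_l+\ell)^{1/2}\big)\le C(\log t)^{1/3}\,t^{-1/3+(8A_l\sigma^3)^{1/2}} .
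\]
The exponent of $t$ is negative, by the assumption on $\sigma$. So all the differences are $O(t^{-c}(1+|\zeta|)^{-3})$.

We have $\E=U_0\gamma^{\sigma_3}U_0^{-1}$ with $U_0=\left(\begin{smallmatrix}1&1\\-\ii&\ii\end{smallmatrix}\right)$. Put $S=U_0t^{-\sigma_3/6}$. Let $P$ be the Airy parametrix in $\mathcal U$ and $\E$ outside. In $\mathcal U$ it has the form
\[
S^{-1}P=(\gamma\hat g^{-1/6})^{\sigma_3}\Psi\big((t\hat g)^{2/3}\big),\qquad\Psi(k)=k^{\sigma_3/4}U_0^{-1}\big(I+O(k^{-3/2})\big),
\]
where $\Psi$ is a fixed, locally bounded matrix of Airy functions. So $S^{-1}P$ and its inverse are $O((1+|\zeta|)^{1/4})$ in $\mathcal U$.

Let $E=M^{(3)}P^{-1}$. The jump of $S^{-1}ES$ is $I+O(t^{-c}(1+|\zeta|)^{-2})$ inside $\mathcal U$, it is $I+O(t^{-2/3})$ on $\partial\mathcal U$, and it is exponentially close to $I$ elsewhere. By \eqref{norm}, $S^{-1}E_1S=O(t^{-2/3})$. Hence $E_1=O(t^{-1/3})$, and
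\begin{equation}\label{cont}
q=A_le^{2\ii t\hat g_\infty-\ii\hat\omega}+O(t^{-1/3}).
\end{equation}

It remains to compare this with $\qas=A_le^{2\ii tg_\infty-\ii\omega_1}$. Here $2g_\infty=-2\mu_l\xi-A_l^2-2\mu_l^2$, so
\[
2t(\hat g_\infty-g_\infty)=\tfrac13t(\xi-\xi_1)^2=\tfrac34\sigma^2t^{-1/3}(\log t)^{4/3}.
\]
Let $\omega_\lambda$ be the value of $\omega_1$ at $w=\lambda$. The phase $\hat\omega$ is given by \eqref{one} for $\hat J$. The constant $\pi/2$ in $\arg\rho$ contributes equally to $\hat\omega$ and $\omega_\lambda$. On $I_l$ the remainder of $\arg\rho$ is $O((\lambda-s)^{1/2})$, while $0\le|R|^{-1}-|\hat R|^{-1}\le|R|^{-1}(\ell/(\lambda-s))^{1/2}$. The integral of $\log\alpha$ changes by $O(\ell)$. So $\hat\omega=\omega_\lambda+O(\ell^{1/2})$.

In the plane wave sector $\xi=-2w+A_l^2/(w-\mu_l)$, so $w=\lambda+\ell/2+O(\ell^2)$. Since $\log\alpha=\frac12\log(s-\lambda)+O(1)$, formula \eqref{one} gives
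\[
\omega_1-\omega_\lambda=\frac1\pi\int_\lambda^w\frac{\log\alpha}R\dif s=\frac{\ell^{1/2}\log\ell}{2\pi\sqrt{A_l}}+O(\ell^{1/2})
=-\Big(\frac1{3\pi}\sqrt{\frac\sigma{A_l}}+o(1)\Big)t^{-1/3}(\log t)^{4/3}.
\]
With \eqref{cont}, this proves the expansion. Its constant is negative because $(A_l\sigma^3)^{1/2}<72^{-1/2}<4/(9\pi)$. \qed

\section{Conclusions}

The sectorwise asymptotics of the Riemann problem \eqref{NLS} extend to one formula on the whole line, once a train of dark solitons is inserted at each soliton edge. The error is $O(t^{-1/3}(\log t)^{4/3})$ in all six cases. In Cases B, D, E and F this order is attained just outside a rarefaction wave. We do not claim that it is attained in Cases A and C. Nor have we treated perturbations of the step, or computed correction terms in the boundary layers beyond Theorem \ref{T4}.

\appendix

\section{Riemann-Hilbert formalism}\label{AppA}

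Define $(\alpha,\beta,\rho)$ on $\R\setminus\Lambda$ by
\[
(\alpha,\beta,\rho)=\begin{cases}(1-|r|^2,\,1,\,r)&\text{off }I_l\cup I_r,\\(0,\,1,\,r_+)&\text{on }I_l\setminus I_r,\\(|a_+|^{-2},\,0,\,1)&\text{on }I_r\setminus I_l,\\(0,\,0,\,1)&\text{on }I_l\cap I_r,\end{cases}
\]
and let $\theta=z^2+\xi z$. The following is the problem of \cite[Appendix A]{WY}, understood in the $L^2$ sense.

\begin{rhp}
Find a $2\times2$ matrix $M$, with $M-I\in H^2(\C^\pm)$, such that on $\R$
\[
M_+=M_-V,\qquad V=\begin{pmatrix}\alpha&-\bar\rho e^{-2\ii t\theta}\\\rho e^{2\ii t\theta}&\beta\end{pmatrix}.
\]
\end{rhp}

The matrix $V$ is continuous except at $\lambda_r^\pm$, where the quotient of its one-sided limits has eigenvalues $\pm\ii$. Also $V+kI$ has positive definite real part for $k>0$. So the problem is Fredholm of index zero, and the vanishing lemma \cite{Zhou} gives a unique solution. By uniqueness $M(z)=\sigma_1\overline{M(\bar z)}\sigma_1$. For $t>0$, opening lenses near infinity shows that $M=I+M_1/z+o(1/z)$ along the imaginary axis. The solution of \eqref{NLS} is $q=2\ii(M_1)_{12}$.

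The following facts are read off from the formulas for $a$ and $b$.
\begin{itemize}
\item $\alpha\beta+|\rho|^2=1$ and $0\le\alpha,\beta\le2$.
\item Off $I_r$ we have $\beta=1$ and $\rho=r_+$. On $I_l$ we have $\rho=\bar a_+/a_+$.
\item Off $I_l$ we have $\bar\rho=-\alpha a_+b_+$ and $\alpha=|a_+|^{-2}\asymp\min(1,\dist(s,\Lambda)^{1/2})$.
\item In $\C^+$ we have $|r|\le1$, $|\arg a|\le\pi/4$ and $|ab|\le C\dist(z,\Lambda)^{-1/2}$. At infinity $r$ and $ab$ are $O(1/z)$, and $\log a=O(1/z^2)$.
\item $\arg a_+$ and $\rho$ are piecewise H\"older continuous with exponent $1/2$. The jumps of $\arg a_+$ lie on $\Lambda$ and have size $\pi/4$. The function $\rho$ jumps only at $\lambda_r^\pm$, between $\pm\ii$ and $1$.
\end{itemize}

The reflection $x\mapsto-x$ replaces $(A_l,\mu_l,A_r,\mu_r)$ by $(A_r,-\mu_r,A_l,-\mu_l)$. Substitution shows that the RHP of the reflected data at $-x$ is solved by $\sigma_3M(-z)a(-z)^{\mp\sigma_3}\sigma_3$ for $z\in\C^\pm$. Correspondingly $w$, $J$, $g(z)$ and $N(z)$ become $-w$, $-J$, $g(-z)$ and $\sigma_3N(-z)\sigma_3$, and $\delta(z)$ becomes $\delta(-z)/a(-z)$ in $\C^+$. A real constant added to $g$ does not affect $\qas$. So $q$ and $\qas$ are both reflected.

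\section{Opening lenses and error estimates}\label{AppB}

We recall the deformation of \cite[Section 3]{WY}. Let $z_-\le z_+$ be real points with $(z_-,z_+)\subset J$. Assume that $J$ coincides with $\overline{I_l}$ to the left of $z_-$, where all gaps are left gaps, and with $\overline{I_r}$ to the right of $z_+$, where all gaps are right gaps. Let $\Gamma_\pm\subset\C^+$ be polygonal contours from $z_\pm$ to infinity, to the right and to the left respectively. In $\C^+$ put $M^{(3)}=M^{(1)}\Xi\,\delta^{-\sigma_3}$, where
\[
\Xi=\begin{pmatrix}1&0\\-re^{2\ii tg}&1\end{pmatrix}\ \text{below }\Gamma_+,\qquad
\Xi=\begin{pmatrix}1&-ab\,e^{-2\ii tg}\\0&1\end{pmatrix}\ \text{below }\Gamma_-,
\]
and $\Xi=I$ elsewhere. Extend $M^{(3)}$ to $\C^-$ by the symmetry of $M$.

Then $q=2\ii e^{2\ii tg_\infty}(M_1^{(3)})_{12}$. On $\Gamma_+$ and $\Gamma_-$ the jumps are triangular, with off-diagonal entries $r\delta^{-2}e^{2\ii tg}$ and $ab\,\delta^2e^{-2\ii tg}$. On $\R\setminus[z_-,z_+]$ they are those of $N$. On $(z_-,z_+)\subset J_j$ the jump is
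\[
\begin{pmatrix}\alpha_t|\delta_+|^{-2}&-|\rho|e^{-\ii\Omega_j}\\|\rho|e^{\ii\Omega_j}&\beta_t|\delta_+|^2\end{pmatrix}.
\]
Near a point $\lambda\in\Lambda\setminus[z_-,z_+]$ we have $M^{(3)}N^{-1}=O(|z-\lambda|^{-1/2}\|M\|)$. This is square integrable with respect to area, so the isolated singularity is removable. The same holds with $N$ replaced by the parametrices used above.

Finally we state the standard small-norm estimate (see \cite[Appendix B]{WY}). Let $E=I+E_1/z+\cdots$ solve an $L^2$ problem with jump $V_E$ on a union of a bounded number of rays, segments and circles. On such contours the Cauchy operators are uniformly bounded in $L^2$. If $\|V_E-I\|_\infty$ is small enough, the Neumann series gives
\begin{equation}\label{norm}
\|E_1\|\le C\big(\|V_E-I\|_1+\|V_E-I\|_2^2\big)\le C\|V_E-I\|_1 .
\end{equation}

\begin{thebibliography}{99}
\bibitem{BM} M. Bertola and A. Minakov, Laguerre polynomials and transitional asymptotics of the modified Korteweg-de Vries equation for step-like initial data, arXiv:1711.02362.
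\bibitem{BWYZ} M. Bertola, D.-S. Wang, P. Yan and D. Zhu, Arbitrary-genus dark soliton gases in the defocusing nonlinear Schr\"odinger hydrodynamics, arXiv:2605.18651.
\bibitem{BK} G. Biondini and Y. Kodama, On the Whitham equations for the defocusing nonlinear Schr\"odinger equation with step initial data, J. Nonlinear Sci. 16 (2006), 435--481.
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, Comm. Pure Appl. Math. 52 (1999), 1335--1425.
\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.
\bibitem{El} G. A. El, V. V. Geogjaev, A. V. Gurevich and A. L. Krylov, Decay of an initial discontinuity in the defocusing NLS hydrodynamics, Physica D 87 (1995), 186--192.
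\bibitem{FWZ} E. Fan, Z. Wang and Y. Zhang, Painlev\'e XXXIV and collisionless shock in the defocusing NLS equation with step-like initial data in the transition regions, arXiv:2606.26911.
\bibitem{FWZ2} E. Fan, Z. Wang and Y. Zhang, Painlev\'e XXXIV asymptotics for the defocusing mKdV equation with step-like initial data in transition regions, arXiv:2606.15747.
\bibitem{FLQ} S. Fromm, J. Lenells and R. Quirchmayr, The defocusing nonlinear Schr\"odinger equation with step-like oscillatory initial data, arXiv:2104.03714.
\bibitem{GP} A. V. Gurevich and L. P. Pitaevskii, Nonstationary structure of a collisionless shock wave, Sov. Phys. JETP 38 (1974), 291--297.
\bibitem{Jenkins} R. Jenkins, Regularization of a sharp shock by the defocusing nonlinear Schr\"odinger equation, Nonlinearity 28 (2015), 2131--2180.
\bibitem{Kh} E. Ya. Khruslov, Asymptotics of the solution of the Cauchy problem for the Korteweg-de Vries equation with initial data of step type, Math. USSR-Sb. 28 (1976), 229--248.
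\bibitem{KM} V. Kotlyarov and A. Minakov, Dispersive shock wave, generalized Laguerre polynomials, and asymptotic solitons of the focusing nonlinear Schr\"odinger equation, J. Math. Phys. 60 (2019), 123501.
\bibitem{MP} N. Makarov and A. Poltoratski, Beurling-Malliavin theory for Toeplitz kernels, Invent. Math. 180 (2010), 443--480.
\bibitem{PY} F. Peherstorfer and P. Yuditskii, Asymptotic behavior of polynomials orthonormal on a homogeneous set, J. Anal. Math. 89 (2003), 113--154.
\bibitem{Pi} M. Piorkowski, Riemann-Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.
\bibitem{WY} D.-S. Wang and P. Yan, Rigorous asymptotic analysis for the Riemann problem of the defocusing nonlinear Schr\"odinger hydrodynamics, arXiv:2305.12968.
\bibitem{Zhou} X. Zhou, The Riemann-Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989), 966--986.
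\end{thebibliography}

\end{document}
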